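\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{imported}[theorem]{Imported Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\cond}{cond}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\R}{\mathsf R}
\newcommand{\B}{\mathsf B}
\newcommand{\rr}{\mathsf r}
\newcommand{\sv}{\mathsf s}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Matrix--vector complexity beyond normal matrices}
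\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Epperly, Mahoney, Meyer, and Urschel recently determined how many products with a normal matrix $A$ are needed to solve $Ax=b$ when the moduli of the eigenvalues vary by a factor $\kappa$ and a sector of angle $\theta$ contains no eigenvalue. Their lower bounds account for neither non-normality nor products with $A^*$. For backward error, their upper and lower bounds differ by a factor $(2K)^{\pi/\theta}$, where $K$ is the condition number of the eigenvector matrix.

This paper determines the complexity for all diagonalizable matrices, with universal constants. Without $A^*$, relative residual $\eps$ costs $\Theta(\theta^{-2}\kappa^{\pi/\theta}\log(K/\eps))$ products, and GMRES is optimal to within one product. Backward error $\eps$ costs $\Theta(\theta^{-1}\eps^{-\pi/\theta}\log(2K))$ products, an exponential improvement in the dependence on $K$. When $\theta\ge\pi$ and $K$ exceeds a constant depending only on $\theta$, both lower bounds hold even for randomized algorithms that use $A^*$.
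\end{abstract}

\section{Introduction}

A worst-case bound describes a class of inputs, and it is only as useful as that class is representative. For nonsymmetric linear systems, the choice of class is delicate. A bound on the singular values does not help a \emph{one-sided} algorithm, which can compute matrix--vector products (matvecs) with $A$ but not with $A^*$ \cite{DEM}. Information about the eigenvalues alone does not help GMRES, since any spectrum is compatible with stagnation until the last step \cite{GPS}.

Chen, Epperly, Mahoney, Meyer, and Urschel \cite{CEMMU} found the right parameters for \emph{normal} matrices. These are the \emph{spectral condition number} $\max_i|\lambda_i|/\min_i|\lambda_i|$ and the \emph{angular gap}, the largest angle of an open sector at the origin that contains no eigenvalue. But the matrices to which one applies GMRES are seldom normal. We therefore add a third parameter, the \emph{eigenvector condition number}: the least value of $\cond(X)=\|X\|\|X^{-1}\|$ over all diagonalizations $A=X\Lambda X^{-1}$. The three parameters determine the complexity as follows.

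\begin{theorem}[Matrix--vector complexity of diagonalizable systems]\label{thm:main}
Let $\theta\in(0,2\pi]$, $\kappa\ge2$, $K\ge1$, and $\eps\in(0,1/2]$. Consider invertible matrices with angular gap at least $\theta$ and eigenvector condition number at most $K$. The following hold with universal constants.
\begin{enumerate}
\item[(a)] \textbf{Residual.} If the spectral condition number is at most $\kappa$, the one-sided complexity of reaching relative residual $\eps$ is $\Theta(\theta^{-2}\kappa^{\pi/\theta}\log(K/\eps))$.
\item[(b)] \textbf{Backward error.} With no bound on the spectral condition number, the one-sided complexity of reaching backward error $\eps$ is $\Theta(\theta^{-1}\eps^{-\pi/\theta}\log(2K))$.
\item[(c)] \textbf{Transposes.} For each $\theta\ge\pi$ there is a constant $K_\theta$ such that, for $K\ge K_\theta$, both formulas also give the complexity of \emph{two-sided} algorithms, which may use $A^*$.
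\end{enumerate}
\end{theorem}

The upper bound in (a), and the one-sided lower bounds for $K=1$, are from \cite{CEMMU}. The upper bound in (b) improves on that paper even for normal matrices, by a factor $2^{\pi/\theta}$.

Chen et al.\ also compared GMRES with one two-sided method, conjugate gradient on the normal equations (CGN), and found that GMRES wins when $\theta>\pi$. Part (c) compares it with every method.
\begin{center}
\fbox{\parbox{0.9\textwidth}{\centering\emph{If the eigenvalues lie in a half-plane and a sufficiently large constant eigenvector condition number is allowed, GMRES is optimal up to a constant factor among all matrix--vector algorithms.}}}
\end{center}

\subsection{Matrix--vector complexity: The model and earlier bounds}

Algorithms are adaptive and randomized, use exact arithmetic, and must succeed with probability $2/3$ on every input in the class, in every dimension. The \emph{relative residual} of $x$ is $\|Ax-b\|/\|b\|$. Its \emph{backward error} is $\|Ax-b\|/(\|A\|\|x\|)$, which is the least relative perturbation of $A$ that makes $x$ an exact solution. We write $\R_1,\B_1$ for the one-sided complexities in parts (a) and (b) of Theorem~\ref{thm:main}, and $\R_2,\B_2$ for the two-sided ones. Table~\ref{tab} compares our results with earlier bounds.

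\begin{table}[ht]
\centering\small
\caption{Orders of magnitude. The two-sided rows assume $\theta>\pi$ and $K\ge K_\theta$. The earlier bounds are from \cite{CEMMU,DEM}; the earlier two-sided lower bounds come from positive definite matrices.}\label{tab}
\begin{tabular}{@{}llll@{}}
\toprule
& Earlier lower bound & Earlier upper bound & This paper (tight)\\
\midrule
$\R_1$ & $\theta^{-2}\kappa^{\pi/\theta}\log(1/\eps)$ & $\theta^{-2}\kappa^{\pi/\theta}\log(K/\eps)$ & $\theta^{-2}\kappa^{\pi/\theta}\log(K/\eps)$\\
$\B_1$ & $\theta^{-1}\eps^{-\pi/\theta}$ & $\theta^{-1}(2K/\eps)^{\pi/\theta}$ & $\theta^{-1}\eps^{-\pi/\theta}\log(2K)$\\
$\R_2$ & $\kappa^{1/2}\log(1/\eps)$ & $\kappa^{\pi/\theta}\log(K/\eps)$ & $\kappa^{\pi/\theta}\log(K/\eps)$\\
$\B_2$ & $\eps^{-1/2}$ & $(K/\eps)^{\pi/\theta}$ & $\eps^{-\pi/\theta}\log(2K)$\\
\bottomrule
\end{tabular}
\end{table}

After multiplying $A$ by a complex scalar, its eigenvalues lie in the \emph{polar rectangle} or, if $\kappa$ is unbounded, in the \emph{circular sector}:
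\[
\cP=\cP_{\kappa,\theta}=\{re^{i\phi}:1/\kappa\le r\le1,\ |\phi|\le\pi-\theta/2\},\qquad
\cT=\cT_\theta=\{re^{i\phi}:0\le r\le1,\ |\phi|\le\pi-\theta/2\}.
\]
In the rest of the introduction, the parameters range as in Theorem~\ref{thm:main}.

\subsection{Main result I: The residual, to within one matvec}

Let $E_t$ be the least value of $\max_{\cP}|q|$ over polynomials $q$ of degree at most $t$ with $q(0)=1$. Let $g$ be the value at $0$ of the Green's function of $\cP$, and put
\[
\tau(r)=\tan\bigl(\tfrac12\arcsin r\bigr)=\frac{r}{1+\sqrt{1-r^2}}.
\]

\begin{theorem}[Main result I]\label{thm:residual}
Let $t_\star$ be the least $t$ with $K\tau(E_t)\le\tau(\eps)$. GMRES needs exactly $t_\star$ matvecs in the worst case, and $t_\star-1\le\R_1\le t_\star$. Moreover,
\begin{equation}\label{eq:tstar}
g^{-1}\log\frac{K}{1.1\,\eps}\le t_\star\le1+g^{-1}\log\frac{6\pi K}{\eps}.
\end{equation}
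For fixed $\theta$, as $\kappa\to\infty$ and $K/\eps\to\infty$,
\[
\R_1\sim c_\theta\,\kappa^{\pi/\theta}\log(K/\eps),\qquad\text{where}\quad
c_\theta=\frac{(1+s)^{1/s+1}}{8s^2(1-s)^{1/s-1}},\quad s=\frac{\theta}{2\pi}.
\]
\end{theorem}

With the convention $0^0=1$, we get $c_{2\pi}=1/2$, the familiar constant for positive definite systems. For a half-plane, $c_\pi=27/8$.

\subsection{Main result II: Backward error}

The GMBACK algorithm \cite{Kas} minimizes the backward error over the Krylov subspace. If the infimum is not attained, a near-minimizer suffices for our purposes. Our analysis does not need diagonalizability.

\begin{theorem}[Main result II]\label{thm:backward}
Suppose that, for some $\zeta\in\C$ with $0<|\zeta|\le\|A\|$,
\begin{equation}\label{eq:spectral}
\|f(A)\|\le K\max_{\zeta\cT}|f|\qquad\text{for every polynomial }f.
\end{equation}
Then GMBACK reaches backward error $\eps$ after $O(\theta^{-1}\eps^{-\pi/\theta}\log(2K))$ matvecs. Conversely, $\B_1\gtrsim\theta^{-1}\eps^{-\pi/\theta}\log(2K)$.
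\end{theorem}

Every matrix in Theorem~\ref{thm:main} satisfies \eqref{eq:spectral}, with $|\zeta|$ equal to the spectral radius.

\subsection{Main result III: Two-sided algorithms}

\begin{theorem}[Main result III]\label{thm:two}
For each $\theta\in[\pi,2\pi]$ there is $K_\theta\ge2$ such that, for all $K\ge K_\theta$,
\[
\R_2\ge\tfrac15\,\kappa^{\pi/\theta}\log(K/\eps)-3
\qquad\text{and}\qquad
\B_2\gtrsim\eps^{-\pi/\theta}\log K.
\]
\end{theorem}

The range of $\theta$ cannot be enlarged. Indeed, $\cond(A)\le K^2\kappa$, so CGN needs only $O(K^2\kappa\log(1/\eps))$ matvecs. Combining these bounds, for every fixed $\theta\in(0,2\pi]$ and every fixed $K\ge K_{\max\{\theta,\pi\}}$,
\[
\R_2=\Theta\bigl(\kappa^{\min\{1,\pi/\theta\}}\log(1/\eps)\bigr).
\]
Some non-normality is also necessary. This follows from the old idea of preconditioning by the Hermitian part \cite{Wid}.

\begin{proposition}[Transposes do help for normal matrices]
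Let $\theta>\pi$ and $c=|\cos(\theta/2)|$. If $A$ is normal with eigenvalues in $\cP_{\kappa,\theta}$, then $O(c^{-3/2}\sqrt\kappa\log(1/\eps))$ two-sided matvecs give relative residual $\eps$.
\end{proposition}
\begin{proof}
The matrix $H=(A+A^*)/2$ commutes with $A$ and has eigenvalues $\operatorname{Re}\lambda\in[c/\kappa,1]$. Chebyshev polynomials give a real polynomial $p$ of degree $O(\sqrt{\kappa/c})$ with $1/2\le xp(x)\le3/2$ on this interval. The normal matrix $Ap(H)$ has condition number at most $3/c$. Solve $Ap(H)y=b$ by CGN and return $p(H)y$.
\end{proof}

\subsection{Technical overview}

\paragraph{Step 1: From algorithms to Krylov subspaces.}
Section~\ref{sec:transfer} shows that a Hilbert space operator that is hard for Krylov methods yields finite matrices that are hard for all randomized algorithms. We hide an approximation of the operator beside a much larger block that is close to the identity. Random queries fall almost entirely in the large block, where they cannot cancel one another.

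\paragraph{Step 2: The price of the eigenvectors.}
A residual is the sine of an angle, and a change of basis can enlarge an angle by a precisely known amount. This gives Theorem~\ref{thm:residual} (Sections~\ref{sec:residual} and~\ref{sec:constant}). For backward error, we approximate the solution of a shifted system, as in \cite{CEMMU}. There the factor $K$ is absorbed by shrinking the shift, at polynomial cost. We keep the shift near $\eps$ and absorb $K$ into the accuracy of the approximation, at logarithmic cost (Section~\ref{sec:upper}). A matching example must have norm close to one. We obtain it by applying the conformal map of $\cP$ to a weighted shift (Section~\ref{sec:lower}).

\paragraph{Step 3: Making the transpose useless.}
Section~\ref{sec:two} builds a block bidiagonal operator, so that a product with it or its adjoint advances by at most one block. The blocks are coupled through a rank-one term that produces the fractional power $z^{\pi/\theta}$. The main point is that this operator is similar to a normal one, with a condition number independent of $\kappa$.

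\paragraph{Putting it all together: Proof of Theorem~\ref{thm:main}.}
Part (a) follows from Theorem~\ref{thm:residual}, together with the bounds $g\asymp\theta^2\kappa^{-\pi/\theta}$ and $\R_1\ge1$ from Section~\ref{sec:prelim}. Part (b) is Theorem~\ref{thm:backward}. Part (c) follows from Theorem~\ref{thm:two}, since $\R_2\le\R_1$ and $\B_2\le\B_1$.

\subsection{Extension: Sectorial numerical range}

Crouzeix and Palencia \cite{CP} proved that $\|f(A)\|\le(1+\sqrt2)\max_{W(A)}|f|$ for all polynomials $f$, where $W(A)$ is the numerical range. Since $W(A)$ lies in the disk of radius $\|A\|$, Theorem~\ref{thm:backward} gives a bound with no condition number in it.

\begin{corollary}
If $W(A)$ lies in a closed sector at the origin of opening $2\pi-\theta\le\pi$, then GMBACK reaches backward error $\eps$ in $O(\eps^{-\pi/\theta})$ matvecs. In particular, $O(1/\eps)$ matvecs suffice whenever $A+A^*$ is positive semidefinite.
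\end{corollary}

\subsection{Related work and remaining questions}

The closest work is \cite{CEMMU}, whose setting and Green's function estimates we use. The GMRES bound $KE_t$ is due to Saad and Schultz \cite{SS}, and it is sharp for normal matrices \cite{GG}. The angle inequality behind our exact formula is the generalized Wielandt inequality, in the form given by Lin and Sinnamon \cite{LS}. Matalon and Spillane \cite{MS} study how a change of inner product alters whole GMRES convergence curves.

For backward error, Derezi\'nski, Nakatsukasa, and Rebrova \cite{DNR} obtained $O(\eps^{-1/2})$ matvecs for positive semidefinite systems and a randomized two-sided bound $O(\eps^{-1}\log n)$ in general. Derezi\'nski, Mahoney, Meyer, and Musco \cite{DMMM} settled the symmetric case. They also proved the lower bound $\Omega(\min\{n,\eps^{-1}\log\cond(A)\})$ for deterministic algorithms on general matrices.

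The simulation of an algorithm by Krylov sequences with Gaussian starting vectors comes from \cite{Chewi,DEM,Shamir}, and we follow Shamir's version. Chain constructions are standard in optimization lower bounds \cite{NY}, and exponential diagonal scalings are a standard source of non-normality \cite{RT}. Diagonalizing a rank-one perturbation by Cauchy transforms is classical; see \cite{LT}, and see \cite{BN} for general tests of similarity to a normal operator.

Two questions remain open here. First, as in the main theorem of \cite{CEMMU}, the dimension is unrestricted. Our hard instances are far larger than their $O(t^2)$-dimensional ones, and we do not determine the complexity for a given dimension $n$. For $\B_2$, the bound of \cite{DNR} shows that the answer does depend on $n$. Second, we do not determine the two-sided complexity for $1<K<K_\theta$.

\section{Preliminaries}\label{sec:prelim}

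Norms are Euclidean or operator norms, and logarithms are natural. The symbols $\lesssim$, $\gtrsim$, $\asymp$ hide universal constants. For $\mathcal S=\cP$ or $\cT$, let $\chi$ map the exterior of $\mathcal S$ conformally onto the exterior of the unit disk, fixing $\infty$. Its inverse $\psi$ extends continuously to the unit circle. The Green's function is $G_{\mathcal S}=\log|\chi|$. It decreases as the set grows. Throughout, $g=G_\cP(0)$.

\begin{imported}[{\cite[Secs.~3--6]{CEMMU}}]\label{imp}
Let $\kappa>1$ and $\theta\in(0,2\pi]$.
\begin{enumerate}
\item[(a)] $E_t\ge e^{-tg}$. For $\eta\in(0,1)$, we have $E_t\le\eta$ for some $t\le1+g^{-1}\log(6\pi/\eta)$.
\item[(b)] $g\ge\theta^2\kappa^{-\pi/\theta}/(\pi^3e)$, and $G_\cT(-r)\ge\theta r^{\pi/\theta}/(\pi e)$ for $0<r<1$.
\item[(c)] $g\le\frac{5}{2\pi^2}\theta^2\kappa^{-\pi/\theta}$ whenever $\frac1\theta\log\kappa+\frac2\pi\log\frac{2\pi}\theta\ge1$. This holds if $\kappa\ge536$ or $\theta\le1$.
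\item[(d)] For each $t$, there are a diagonal matrix $\Lambda$ with entries in $\cP$ and a unit vector $\beta$ such that $\min\{\|q(\Lambda)\beta\|:\deg q\le t,\ q(0)=1\}=E_t$.
\end{enumerate}
\end{imported}

If $\theta>1$ and $2\le\kappa<536$, then $g$ is bounded because $\cP\supseteq[1/2,1]$. So there is a universal $C_0$ with
\begin{equation}\label{eq:C0}
g\le C_0\,\theta^2\kappa^{-\pi/\theta}\qquad\text{if $\kappa\ge2$, or if $\kappa>1$ and $\theta\le1$.}
\end{equation}

\begin{fact}[Classical tools]\label{fact}\leavevmode
\begin{enumerate}
\item[(a)] \textbf{Faber polynomials.} For $m\ge1$ there is a polynomial $F_m$ of degree $m$ with $|F_m|\le4$ on $\cT$ and $|F_m-\chi^m|\le5$ off $\cT$.
\item[(b)] \textbf{Von Neumann's inequality.} If $\|V\|\le1$ and $f$ is analytic in the unit disk and continuous on its closure, then $\|f(V)\|\le\max_{|z|=1}|f(z)|$.
\item[(c)] \textbf{Cauchy transforms} \cite{HMW}. Let $\cC h(z)=\int_0^\infty h(r)(r-z)^{-1}dr$ and $|\alpha|<1$. The maps taking $h$ to the boundary values $(\cC h)_\pm$ from above and below are bounded on $L^2((0,\infty),r^\alpha dr)$, and $(\cC h)_+-(\cC h)_-=2\pi ih$.
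\end{enumerate}
\end{fact}

Part (a) is the standard estimate for a boundary of total rotation at most $4\pi$; see \cite[Sec.~3]{CEMMU}. For $\theta=2\pi$, it holds with twice the Chebyshev polynomial of $[0,1]$.

Finally, all four complexities are at least $1$, because no vector has error at most $1/2$ for both $A=I$ and $A=-I$. Hence a lower bound $Y-O(1)$ implies a lower bound $\Omega(Y)$.

\section{Reduction: From algorithms to Krylov subspaces}\label{sec:transfer}

All of our lower bounds pass through the following notion.

\begin{definition}[Model]
A \emph{$K$-model on $\cP$} consists of an operator $M=XNX^{-1}$ on a separable Hilbert space and a vector $\beta\ne0$, where $N$ is normal with spectrum in $\cP$ and $\cond(X)\le K$. A \emph{word} $w(M)$ is a formal product of copies of $M$ in the one-sided setting, and of copies of $M$ and $M^*$ in the two-sided setting. Let $\cK_t$ be the span of the vectors $w(M)\beta$ over words of length less than $t$, and put
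\[
\rr_t=\min_{x\in\cK_t}\frac{\|Mx-\beta\|}{\|\beta\|},\qquad
\sv_t=\inf_{0\ne x\in\cK_t}\frac{\|Mx-\beta\|}{\|x\|}.
\]
\end{definition}

\begin{theorem}[Models give lower bounds]\label{thm:transfer}
Let $\kappa>1$ and $t\ge1$, and fix a $K$-model on $\cP$. In the two-sided setting, assume $K>1$. Consider matrices with eigenvalues in $\cP$ and eigenvector condition number at most $K$.
\begin{enumerate}
\item[(a)] If $\rr_t>\eps$, then relative residual $\eps$ requires at least $t$ matvecs.
\item[(b)] If $\min\{\sv_t,1\}>\eps\max\{\|M\|,1\}$, then backward error $\eps$ requires at least $t$ matvecs.
\end{enumerate}
\end{theorem}

The same bounds follow for real matrices. Identifying $\C^n$ with $\mathbb R^{2n}$ turns $A$ into a real matrix that is unitarily similar to $A\oplus\overline A$, and $\cP$ is symmetric under conjugation.

We first construct the block that absorbs random queries.

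\begin{lemma}[A block with independent words]\label{lem:decoy}
In the setting of Theorem~\ref{thm:transfer}, for each $\eta>0$ there is a matrix $D$ with eigenvalues in $[1/\kappa,1]$, eigenvector condition number at most $K$, and $\|D-I\|\le\eta$, whose words of length less than $t$ are linearly independent.
\end{lemma}
\begin{proof}
In the one-sided setting, take a diagonal matrix with $t$ distinct entries near $1$.

In the two-sided setting, index an orthonormal basis by the strings over $\{1,2\}$ of length at most $t$. Let $L_j$ prepend the letter $j$, sending strings of length $t$ to zero, and put $Y_j=L_j+L_j^*$. A word in $Y_1,Y_2$ maps the empty string to the corresponding string plus shorter strings. So the words of length less than $t$ are independent. Also $Y_2=P_0^{-1}Y_1P_0$, where $P_0$ exchanges the two letters.

Independence of the words in $Y_1$ and $P^{-1}Y_1P$ is certified by a minor that is a rational function of $P$ and is nonzero at $P_0$. A nonzero polynomial cannot vanish on a nonempty open set of Hermitian matrices. Hence independence holds for some positive definite $P$ with $\cond(P)\le K^2$. Let $Z=P^{1/2}Y_1P^{-1/2}$. Then $Z^*=P^{1/2}(P^{-1}Y_1P)P^{-1/2}$, so the words in $Z,Z^*$ are independent. Take $D=cI+c'Z$ for suitable real $c$ near $1$ and small $c'>0$. This substitution preserves the span of the words of length less than $t$.
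\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Normalize $\|\beta\|=1$, and note that $\rr_t>0$ in both cases. Fix a small $\eta>0$ and a matrix $D\in\C^{d\times d}$ from Lemma~\ref{lem:decoy}.

\textbf{Finite-dimensional approximation.} By the spectral theorem, there are normal operators $N_n$ with finite spectrum in $\cP$ and $\|N_n-N\|\le1/n$. Let $\cH_n$ be the smallest invariant subspace of $XN_nX^{-1}$ containing $\beta$ and the first $n$ vectors of a fixed orthonormal basis. It is finite-dimensional. Let $M_n$ be the restriction of $XN_nX^{-1}$ to $\cH_n$. The space $X^{-1}\cH_n$ has an orthonormal basis of eigenvectors of $N_n$, so $M_n$ has eigenvector condition number at most $K$. Also $\|M_n\|\le\|M\|+K/n$. The orthogonal projections $\Pi_n$ onto $\cH_n$ tend strongly to $I$, so $M_n\Pi_n\to M$ and $M_n^*\Pi_n\to M^*$ strongly. Thus $w(M_n)\beta\to w(M)\beta$ for every word $w$.

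\textbf{The hard distribution.} On $\cH_n\oplus\C^{d\times m}$, with the Frobenius norm on the second summand, define
\[
\widehat A(x,y)=(M_nx,Dy),\qquad\widehat b=(\beta,\nu H_0),\qquad H_0=[\,I_d\ \ 0\,],\quad\nu=\eta/\sqrt d.
\]
The input is $A=U\widehat AU^*$ and $b=U\widehat b$, with $U$ a Haar unitary. By averaging, it suffices to defeat a deterministic algorithm that makes $t-1$ queries and returns $x$.

\textbf{Simulation.} As in \cite[Lem.~4]{Shamir}, we reveal $U^*$ on a growing subspace $\mathcal U$, starting with the span of $b$. Given the past, $U^*$ is uniform among the unitary maps with the revealed restriction. Suppose a query $v$ has a nonzero component orthogonal to $\mathcal U$. The image of that component under $U^*$ has a uniformly random direction in $(U^*\mathcal U)^\perp$, which we generate by projecting a fresh standard Gaussian vector. We add $v$ to $\mathcal U$. We then reveal the image under $U$ of the known vector $\widehat AU^*v$ or $\widehat A^*U^*v$. This is the answer to the query, and we add it to $\mathcal U$ as well. Both steps preserve conditional uniformity. Treating the output as a last query with no answer, induction gives
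\[
U^*x=\sum_w c_{0,w}\,w(\widehat A)\widehat b+\sum_{j=1}^t\sum_w c_{j,w}\,w(\widehat A)z_j.
\]
Here the words have length less than $t$, the $z_j$ are independent standard Gaussian vectors, and the coefficient vectors $c_j=(c_{j,w})_w$ may depend on everything.

\textbf{The large block controls the coefficients.} Write $z_j=(z_j',\sqrt m\,H_j)$, and let $y$ be the second component of $U^*x$. As $m\to\infty$, we have $H_jH_k^*\to\delta_{jk}I$ in probability for $0\le j,k\le t$. The words in $D$ are independent. So, with probability tending to one, every choice of coefficients satisfies
\[
\|y\|\ge\mu\Bigl(\nu\|c_0\|+\sqrt m\sum_{j\ge1}\|c_j\|\Bigr),
\]
where $\mu>0$ depends only on $D$ and $t$. Put $x_0=\sum_wc_{0,w}w(M)\beta\in\cK_t$. The first components of $U^*x$ and $\widehat AU^*x$ differ from $x_0$ and $Mx_0$, respectively, by at most
\[
o_{n\to\infty}(1)\,\|c_0\|+C_n\max_j\|z_j'\|\sum_{j\ge1}\|c_j\|,
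\]
with $C_n$ independent of $m$. Choose $n$ large and then $m$ large. With probability at least $0.9$, both differences are at most $\eta\|y\|$.

\textbf{Conclusion.} Let $\rho=\|(Mx_0-\beta,y)\|$. Then $\rho\ge\max\{\rr_t,\|y\|\}$ and $\rho\ge\min\{\sv_t,1\}\|(x_0,y)\|$. On the event above,
\[
\|Ax-b\|\ge\rho-2\eta\|y\|-\eta\ge(1-2\eta-\eta/\rr_t)\rho.
\]
Moreover, $\|x\|\le(1+\eta)\|(x_0,y)\|$, $\|b\|\le1+\eta$, and $\|A\|\le\max\{\|M\|,1\}+\eta$. For small enough $\eta$, the relevant error exceeds $\eps$.
\end{proof}

\section{Plane geometry: The exact worst case of GMRES}\label{sec:residual}

Through Section~\ref{sec:lower}, words are one-sided unless we say otherwise. For a matrix, $\rr_t$ is then the relative residual of GMRES after $t$ matvecs. It is the sine of the angle between $\beta$ and $M\cK_t$.

\begin{lemma}[Worst-case residual]\label{lem:angle}
Over all matrices with eigenvalues in $\cP$ and eigenvector condition number at most $K$, and all right-hand sides, the maximum of $\tau(\rr_t)$ is $\min\{1,K\tau(E_t)\}$.
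\end{lemma}
\begin{proof}
We may assume $E_t<1$. Let $\phi(u,v)\in[0,\pi/2]$ be the angle between the complex lines through $u$ and $v$. Since $2\operatorname{Re}\ip uv\le(\|u\|^2+\|v\|^2)\cos\phi(u,v)$,
\begin{equation}\label{eq:tan}
\tan\frac{\phi(u,v)}2\le\frac{\|u-v\|}{\|u+v\|},
\end{equation}
with equality if $\|u\|=\|v\|$ and $\ip uv\ge0$.

For the upper bound, let $A=X\Lambda X^{-1}$ and scale $b$ so that $\beta=X^{-1}b$ is a unit vector. Let $v$ be the normalized projection of $\beta$ onto $\mathcal L=\operatorname{span}\{\Lambda\beta,\dots,\Lambda^t\beta\}$. Then $\sin\phi(\beta,v)\le E_t$, and $X\mathcal L=\operatorname{span}\{Ab,\dots,A^tb\}$. By \eqref{eq:tan},
\[
\tau(\rr_t)\le\frac{\|X(\beta-v)\|}{\|X(\beta+v)\|}\le K\,\frac{\|\beta-v\|}{\|\beta+v\|}\le K\tau(E_t).
\]

For the lower bound, take $\Lambda,\beta$ from Imported Theorem~\ref{imp}(d), and define $\mathcal L,v$ as above. The vectors $\beta-v$ and $\beta+v$ are orthogonal. Let $X$ stretch $\beta-v$ by $k=\min\{K,1/\tau(E_t)\}$ and fix its orthogonal complement. The part of $\mathcal L$ orthogonal to $v$ is orthogonal to the plane of $\beta$ and $v$, and $X$ fixes it. So the angle between $X\beta$ and $X\mathcal L$ is $\phi(X\beta,Xv)$. The vectors $X\beta,Xv$ have equal norms and a nonnegative inner product. Equality in \eqref{eq:tan} gives $\tau(\rr_t)=k\tau(E_t)$ for the pair $(X\Lambda X^{-1},X\beta)$.
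\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:residual}]
GMRES residuals do not change when $A$ is scaled. So Lemma~\ref{lem:angle} shows that its worst-case cost is $t_\star$. The lemma also gives a model with $\rr_{t_\star-1}>\eps$, and Theorem~\ref{thm:transfer} yields $\R_1\ge t_\star-1$.

The ratio $\tau(r)/r$ increases from $1/2$, and it is less than $0.55$ for $r\le1/2$. Hence the condition $K\tau(E_t)\le\tau(\eps)$ follows from $KE_t\le\eps$ and implies $KE_t\le1.1\eps$. Imported Theorem~\ref{imp}(a) now gives \eqref{eq:tstar}. The asymptotic formula follows from Proposition~\ref{prop:constant} below.
\end{proof}

\section{Conformal mapping: The leading constant}\label{sec:constant}

A symmetry of the polar rectangle reduces the computation of $g$ to the circular sector, whose conformal map is elementary \cite{CS}.

\begin{proposition}\label{prop:constant}
For fixed $\theta$, we have $g\sim c_\theta^{-1}\kappa^{-\pi/\theta}$ as $\kappa\to\infty$.
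\end{proposition}
\begin{proof}
\textbf{The sector.} We claim that
\begin{equation}\label{eq:sector}
G_\cT(-r)^2\sim2c_\theta^{-1}r^{2\pi/\theta}\qquad(r\downarrow0).
\end{equation}
For $\theta=2\pi$, this follows from $G_{[0,1]}(-r)=2\operatorname{arsinh}\sqrt r$. Otherwise let $s=\theta/2\pi$. For $v$ in the first quadrant, define $\zeta$ and $u$ by
\[
\zeta=s\log\frac{v-s}{v+s}+\log\frac{1+v}{1-v},\qquad\sinh^2\frac u2=\frac{v^2-s^2}{1-v^2},
\]
with $\zeta$ real and $u>0$ on $(s,1)$. We have $\zeta'=2(1-s^2)v^2/[(v^2-s^2)(1-v^2)]$. So $\zeta$ is the Schwarz--Christoffel map onto the stepped strip
\[
\{\operatorname{Re}\zeta\le0,\ 0<\operatorname{Im}\zeta<\theta/2\}\cup\{\operatorname{Re}\zeta>0,\ 0<\operatorname{Im}\zeta<\pi\},
\]
and $z=-e^\zeta$ ranges over the lower half-plane minus $\cT$. The map $u$ takes the quadrant onto $\{\operatorname{Re}u>0,\ 0<\operatorname{Im}u<\pi\}$. The vertical side of this half-strip corresponds to $\partial\cT$, its horizontal sides to the real axis, and its infinite end to $z=\infty$. By reflection, $G_\cT(z)=\operatorname{Re}u$. As $v\downarrow s$,
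\[
-z\sim\Bigl(\frac{v-s}{2s}\Bigr)^s\frac{1+s}{1-s},\qquad u^2\sim\frac{8s(v-s)}{1-s^2}.
\]
Eliminating $v$ gives \eqref{eq:sector}.

\textbf{The symmetry.} The involution $z\mapsto1/(\kappa z)$ preserves the exterior of $\cP$, exchanges $0$ and $\infty$, and fixes $z_0=-\kappa^{-1/2}$. Rotate the map $\chi$ of $\cP$ so that $a=1/\chi(0)=e^{-g}$. In the coordinate $v=1/\chi(z)$, the involution becomes $v\mapsto(a-v)/(1-av)$. Its fixed point $v_0$ in the disk is positive and satisfies $1/a=(v_0+1/v_0)/2$. Therefore
\[
g=\log\cosh G_\cP(z_0).
\]
Put $c=1/(\kappa\sin(\min\{\theta,\pi\}/2))$. For large $\kappa$ we have $(1-c)\cT+c\subseteq\cP\subseteq\cT$, and so
\[
G_\cT(z_0)\le G_\cP(z_0)\le G_\cT\Bigl(\frac{z_0-c}{1-c}\Bigr).
\]
Since $c=o(|z_0|)$, \eqref{eq:sector} gives $g\sim\frac12G_\cP(z_0)^2\sim c_\theta^{-1}\kappa^{-\pi/\theta}$.
\end{proof}

\section{Faber polynomials: Upper bounding the backward error}\label{sec:upper}

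We need a filter polynomial that is small on $\cT$ and also decays away from the point where it is normalized.

\begin{lemma}[A localized filter]\label{lem:filter}
Let $w\in(-1,0)$, $G=G_\cT(w)$, $d=\operatorname{dist}(w,\cT)$, and $\eta\in(0,1/2]$. There is a polynomial $h$ of degree $O(G^{-1}\log(1/\eta))$ with
\[
h(w)=1\qquad\text{and}\qquad|h(z)|\le\frac{\eta d}{|z-w|}\quad\text{for }z\in\cT.
\]
\end{lemma}
\begin{proof}
Note that $G<2$, because $\cT\supseteq[0,1]$. The map $\psi$ is univalent on the disk of radius $e^G-1$ about $\chi(w)$, and its image avoids $\cT$. Koebe's quarter theorem gives $|\chi'(w)|\ge G/(4d)$. Apply Cauchy's estimate to $F_m-\chi^m$ on the disk of radius $d$ about $w$. For $m=\lceil24/G\rceil$, it gives
\[
|F_m'(w)|\ge\frac{mG}{4d}-\frac5d\ge\frac1d.
\]
Also $|F_m(w)|\le e^{26}+5$, and $|F_j(w)|\ge e^{jG}-5$ for every $j$. Define
\[
h(z)=\frac{F_m(z)-F_m(w)}{(z-w)F_m'(w)}\cdot\frac{F_j(z)}{F_j(w)}.
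\]
Both factors are polynomials equal to $1$ at $w$. On $\cT$, the first is $O(d/|z-w|)$ and the second is at most $4/(e^{jG}-5)$. Take $j=\lceil G^{-1}\log(C/\eta)\rceil$ for a large universal $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:backward} (upper bound)]
Scale so that $\zeta=1$ in \eqref{eq:spectral}; then $\|A\|\ge1$. Apply Lemma~\ref{lem:filter} with $w=-\eps e^{-\theta/2}$ and $\eta=1/(2K)$. Since $|z-w|\ge d$ on $\cT$, \eqref{eq:spectral} gives
\[
\|h(A)\|\le\tfrac12,\qquad\|h(A)(A-wI)\|\le\tfrac d2.
\]
In particular, $w$ is not an eigenvalue. Put $y=(A-wI)^{-1}b$ and $x=y-h(A)y$. As $(1-h(z))/(z-w)$ is a polynomial, $x$ lies in the Krylov subspace that GMBACK searches after $\deg h$ matvecs. We have $\|x\|\ge\|y\|/2$ and
\[
Ax-b=wx-h(A)(A-wI)y.
\]
Since $d\le|w|\theta/2$, it follows that
\[
\|Ax-b\|\le(|w|+d)\|x\|\le\eps e^{-\theta/2}(1+\theta/2)\|x\|<\eps\|A\|\|x\|.
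\]
Finally, Imported Theorem~\ref{imp}(b) gives $G\gtrsim\theta|w|^{\pi/\theta}=e^{-\pi/2}\theta\eps^{\pi/\theta}$, which bounds $\deg h$ as required.
\end{proof}

\section{Weighted shifts: Lower bounding the backward error}\label{sec:lower}

The target bound contains $\eps^{-\pi/\theta}$, so we can only afford to lose a factor $e^{O(\theta)}$ in $\eps$. Part (a) of the next result is the Krylov form of a reduction used in \cite{CEMMU,DMMM}. Part (b) supplies the factor $\log K$.

\begin{proposition}[Models with large backward error]\label{prop:shift}
Let $\kappa>1$ and $t\ge1$.
\begin{enumerate}
\item[(a)] There is a $1$-model on $\cP$ with $\|M\|\le1$ and $\sv_t\ge\kappa^{-1}e^{-tg}$.
\item[(b)] For $h\ge2g$, there is an $e^{ht}$-model on $\cP$ with $\|M\|\le e^h$ and $\sv_t\ge\kappa^{-1}e^{-h-9g/h}$.
\end{enumerate}
\end{proposition}
\begin{proof}
For (a), take $\Lambda,\beta$ from Imported Theorem~\ref{imp}(d). For $0\ne x\in\cK_t$,
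\[
\|\Lambda x-\beta\|\ge\|\Lambda x\|\sin\phi(\Lambda x,\beta)\ge\kappa^{-1}E_t\|x\|\ge\kappa^{-1}e^{-tg}\|x\|.
\]

For (b), put $a=e^{-g}$ and $\gamma=e^{-h}<a$, and rotate the map $\chi$ of $\cP$ so that $\chi(0)=1/a$. The function $\Phi(v)=v\psi(1/v)$ is analytic in the unit disk and continuous on its closure. Its only zero is a simple zero at $a$, and $1/\kappa\le|\Phi|\le1$ on the circle. Write
\[
\Phi(v)=\frac{v-a}{1-av}\,\Psi(v).
\]
Then $\Psi$ has no zeros, and $1/\kappa\le|\Psi|\le1$ on the circle.

\textbf{The model.} On $\ell^2(\mathbb Z)$, let $Ve_k=\gamma e_{k-1}$ for $1\le k\le t$ and $Ve_k=e_{k-1}$ otherwise. Then $\|V\|\le1$ and $V=XSX^{-1}$, where $S$ is the unitary backward shift and $X$ is diagonal with $\cond(X)=e^{ht}$. Define
\[
M=\Phi(V)V^{-1}=X\psi(S^{-1})X^{-1},\qquad\beta=\Psi(V)\beta_0,\qquad\beta_0=\sum_{j\ge0}a^je_{-j}.
\]
The operator $\psi(S^{-1})$ is normal with spectrum $\partial\cP$. Von Neumann's inequality gives $\|M\|\le e^h$ and $\|\Psi(V)^{-1}\|\le\kappa$. Let $\cH_j$ be the space of sequences supported on $k\le j$. It is invariant under $V$, and $V^{-1}\cH_j=\cH_{j+1}$. Thus $\beta\in\cH_0$ and $\cK_t\subseteq\cH_{t-1}$.

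\textbf{The estimate.} Let $x\in\cH_{t-1}$. Put $y=(I-aV)^{-1}V^{-1}x\in\cH_t$ and $\rho=(V-aI)y-\beta_0$. Then $Mx-\beta=\Psi(V)\rho$, so
\begin{equation}\label{eq:rho}
\|Mx-\beta\|\ge\|\rho\|/\kappa.
\end{equation}
Write $y_+=(y_1,\dots,y_t)$. Expanding the squares gives
\[
\|x\|^2\le\|(I-aV)y\|^2=\|(V-aI)y\|^2+(1-a^2)(1-\gamma^2)\|y_+\|^2.
\]
The sum $\ip{(V-aI)y}{\beta_0}$ telescopes to $\gamma y_1$, and $\|\beta_0\|^2=1/(1-a^2)$. Therefore
\[
\|(V-aI)y\|^2=\|\rho\|^2+2\gamma\operatorname{Re}y_1-\frac1{1-a^2}\le\|\rho\|^2+(1-a^2)\gamma^2|y_1|^2.
\]
For $1\le k\le t$ we have $\rho_k=\gamma y_{k+1}-ay_k$, with $y_{t+1}=0$. So $y_k=-a^{-1}\sum_{j\ge0}(\gamma/a)^j\rho_{k+j}$, which gives
\[
\|y_+\|\le\frac{\|\rho\|}{a-\gamma},\qquad|y_1|^2\le\frac{\|\rho\|^2}{a^2-\gamma^2}.
\]
Now use $1-a^2\le2g$, $1-\gamma^2\le2h$, $a-\gamma\ge\gamma h/2$, and $a^2-\gamma^2\ge\gamma^2h$. We obtain
\[
\|x\|^2\le\Bigl(1+\frac{2g}h+\frac{16e^{2h}g}h\Bigr)\|\rho\|^2\le e^{2h+18g/h}\|\rho\|^2.
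\]
Together with \eqref{eq:rho}, this proves (b).
\end{proof}

A simpler example covers the case in which $\theta$ and $\eps$ are both of constant size.

\begin{lemma}\label{lem:jordan}
For all $\theta\in(0,2\pi]$, $K\ge1$, and $\eps\le1/2$, we have $\B_1\ge\B_2\ge\frac1{20}\log K-2$.
\end{lemma}
\begin{proof}
On $\C^{t+1}$, let $J$ be the nilpotent shift $e_j\mapsto e_{j+1}$. Let $\Delta=\delta\operatorname{diag}(1,\dots,t+1)$ with $\delta=1/(10(t+1))$. Since $\Delta J-J\Delta=\delta J$, we have $M:=J+\Delta=e^{-J/\delta}\Delta e^{J/\delta}$. So $(M,e_1)$ is an $e^{20(t+1)}$-model on $\cP_{1/\delta,\theta}$, and $\|M\|\le1.1$. The two-sided space $\cK_t$ lies in the span of $e_1,\dots,e_t$. On that span, $\|Mx-e_1\|\ge\|Jx-e_1\|-0.1\|x\|\ge0.9\|x\|$. Apply Theorem~\ref{thm:transfer} with $t=\lfloor\frac1{20}\log K\rfloor-1$; if this is not positive, there is nothing to prove.
\end{proof}

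\begin{proof}[Proof of Theorem~\ref{thm:backward} (lower bound)]
Let $C_1=8\pi C_0+2$ and $\kappa=e^{-C_1\theta}/\eps$. Suppose first that $\kappa\ge2$, or that $\kappa>1$ and $\theta\le1$. Put $h=4\pi C_0\theta\kappa^{-\pi/\theta}$. By \eqref{eq:C0},
\[
\frac gh\le\frac\theta{4\pi}\le\frac12\qquad\text{and}\qquad2h+\frac{9g}h<C_1\theta.
\]
Thus Theorem~\ref{thm:transfer}(b) applies to the model of Proposition~\ref{prop:shift}(b) with $t=\lfloor h^{-1}\log K\rfloor$. It also applies to the model of part (a) with $t=\lfloor1/h\rfloor$, since then $tg<\theta$. Hence
\[
\B_1\ge h^{-1}\max\{1,\log K\}-1,\qquad\text{where}\quad h^{-1}=\frac{e^{-\pi C_1}}{4\pi C_0}\,\theta^{-1}\eps^{-\pi/\theta}.
\]
In the remaining case, $\theta\ge(\log2)/C_1$ and $\eps>e^{-2\pi C_1}/2$. Then $\theta^{-1}\eps^{-\pi/\theta}\lesssim1$, and Lemma~\ref{lem:jordan} suffices.
\end{proof}

\section{Rank-one perturbations: Lower bounds against two-sided algorithms}\label{sec:two}

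For $\theta<2\pi$, the adjoint of the operator in Section~\ref{sec:lower} can advance arbitrarily far along the chain in one step. We now build an operator whose adjoint cannot. Throughout this section, $\theta\ge\pi$, $\kappa\ge2$, and
\[
p=\frac\pi\theta\in[\tfrac12,1],\qquad\delta=\frac1\kappa,\qquad a=\frac{1-\delta^p}{1+\delta^p},\qquad\widehat g=\log\frac1a.
\]
Since $\delta^p\le2^{-1/2}$, we have $a>1/6$ and $\widehat g\le\frac52\kappa^{-p}$.

\subsection{A family that is uniformly similar to normal operators}

Assume $\pi<\theta<2\pi$. On $(0,\infty)$, let $\varphi(r)=(\sin(\pi p)/\pi)^{1/2}r^{-p/2}$, so that
\begin{equation}\label{eq:power}
\cC(\varphi^2)(z)=(-z)^{-p}\qquad\text{for }z\notin[0,\infty).
\end{equation}
The function $u(r)=\varphi(r)/(r+1)$ lies in $L^2(0,\infty)$, and $\|u\|^2\le\cC(\varphi^2)(-1)=1$. For real $\sigma$, define
\[
Q_\sigma f=\frac f{r+1}-\frac{i\sigma}{1+i\sigma}\ip fu\,u.
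\]
Formally, $Q_\sigma$ is the resolvent at $-1$ of the rank-one perturbation $r+i\sigma\varphi\varphi^*$. For $\sigma\ne0$, its perturbation determinant $d_\sigma(z)=1+i\sigma(-z)^{-p}$ has exactly one zero off $[0,\infty)$. This zero is simple and equals
\[
\lambda_\sigma=|\sigma|^{1/p}e^{i\operatorname{sgn}(\sigma)(\pi-\theta/2)}.
\]

\begin{lemma}[Uniform similarity]\label{lem:similar}
For $\sigma\ne0$ there is a Hilbert norm on $L^2(0,\infty)$, depending measurably on $\sigma$, in which $Q_\sigma$ is normal with spectrum in $[0,1]\cup\{1/(1+\lambda_\sigma)\}$. It is equivalent to the usual norm, with constants that depend only on $\theta$.
\end{lemma}
\begin{proof}
In this proof, implied constants may depend on $\theta$. For $f\in L^2$, put $F=\cC(\varphi f)$ and $Z=F/d_\sigma$. Let $[Z]=Z_+-Z_-$ be the jump of $Z$ across $(0,\infty)$, and let $R$ be its residue at $\lambda_\sigma$. Put $\omega(r)=r^p+\sigma^2r^{-p}$. We claim that, for a suitable $k_\sigma>0$,
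\begin{equation}\label{eq:equiv}
\|f\|^2\asymp\int_0^\infty|[Z]|^2\omega\,dr+k_\sigma|R|^2.
\end{equation}

\textbf{Scaling.} Let $\ell=|\sigma|^{1/p}$. The unitary dilation $f\mapsto\ell^{1/2}f(\ell\,\cdot)$ replaces $F$ by $\ell^{(1+p)/2}F(\ell\,\cdot)$. Also $d_\sigma(\ell z)=d_{\pm1}(z)$ and $\omega(\ell r)=\ell^p(r^p+r^{-p})$. So \eqref{eq:equiv} for $\sigma=\pm1$ with $k_\sigma=1$ implies the general case, with $k_\sigma=\ell^{p-1}$ and the same constants. We now prove it for $\sigma=\pm1$.

\textbf{Upper bound.} The boundary values of $d_\sigma$ are $1+i\sigma r^{-p}e^{\pm i\pi p}$. Because $1/2<p<1$, neither of the numbers $i\sigma e^{\pm i\pi p}$ equals $-1$. Hence these boundary values have modulus comparable to $1+r^{-p}$, and
\begin{equation}\label{eq:weights}
|Z_\pm|^2\omega\asymp|F_\pm|^2r^p.
\end{equation}
Fact~\ref{fact}(c) gives $\int|F_\pm|^2r^p\lesssim\int|\varphi f|^2r^p\asymp\|f\|^2$. By Cauchy--Schwarz, $|R|\asymp|F(\lambda_\sigma)|\lesssim\|f\|$. So the right side of \eqref{eq:equiv} is $O(\|f\|^2)$.

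\textbf{Lower bound.} By density, we may take $f$ smooth with compact support in $(0,\infty)$. Then $Z$ is continuous up to each side of the cut, bounded near $0$, and $O(1/|z|)$ at infinity. Cauchy's formula on a keyhole contour gives
\[
Z(z)=\frac{\cC([Z])(z)}{2\pi i}+\frac R{z-\lambda_\sigma}.
\]
Apply Fact~\ref{fact}(c) with $\alpha=p$ and $\alpha=-p$, and note that $\int\omega(r)|r-\lambda_\sigma|^{-2}dr<\infty$. This bounds $\int|Z_\pm|^2\omega$ by a constant times the right side of \eqref{eq:equiv}. Since $2\pi i\varphi f=F_+-F_-$, \eqref{eq:weights} gives $\|f\|^2\lesssim\int(|Z_+|^2+|Z_-|^2)\omega$. This proves \eqref{eq:equiv}.

\textbf{Diagonalization.} Return to general $\sigma\ne0$. We have $\ip fu=F(-1)$. Partial fractions and \eqref{eq:power} give
\[
\cC(\varphi Q_\sigma f)(z)=\frac{F(z)-F(-1)\,d_\sigma(z)/d_\sigma(-1)}{z+1}.
\]
So $Q_\sigma$ replaces $Z$ by $(Z(z)-Z(-1))/(z+1)$. This multiplies the jump by $1/(r+1)$ and the residue by $1/(\lambda_\sigma+1)$. Thus the map $Yf=([Z],R)$ satisfies $YQ_\sigma=NY$, where $N$ is a normal multiplication operator with spectrum $[0,1]\cup\{1/(1+\lambda_\sigma)\}$. By \eqref{eq:equiv}, the range of $Y$ is closed, and it is invariant under $N$. On the union of a segment and a point, $\bar z$ is a uniform limit of polynomials. So the range is also invariant under $N^*$, and the restriction of $N$ to it is normal. The right side of \eqref{eq:equiv} defines the required norm.
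\end{proof}

\subsection{Assembling the chain}

\begin{proposition}[A block bidiagonal operator]\label{prop:chain}
Let $\pi\le\theta<2\pi$. There are a Hilbert space $\cH$, a self-adjoint operator $B$ with $\delta I\preceq B\preceq I$, and a vector $v$ with $\|v\|^2\le1/2$, such that $A_0=B+vv^*$ has the following properties.
\begin{enumerate}
\item[(a)] $\ip{A_0^{-1}v}v=a$.
\item[(b)] The operator $(M_0x)_k=A_0x_k+\ip{x_{k-1}}v\,v$ on $\ell^2(\mathbb Z;\cH)$ is similar to a normal operator with spectrum in $\cP$. The similarity has condition number at most a constant $L_\theta$ that does not depend on $\kappa$.
\end{enumerate}
\end{proposition}
\begin{proof}
For $\theta=\pi$, take $\cH=\C$, $B=\delta$, and $|v|^2=(1-\delta)/2$. Then $M_0$ is normal, and its spectrum is the circle with diameter $[\delta,1]$.

Otherwise take $\cH=L^2(0,\infty)$, let $B$ be multiplication by $(r+\delta)/(r+1)$, and let $v=((1-\delta)/2)^{1/2}u$. By \eqref{eq:power},
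\[
\ip{B^{-1}v}v=\frac12\int_0^\infty\varphi(r)^2\Bigl(\frac1{r+\delta}-\frac1{r+1}\Bigr)dr=\frac{\delta^{-p}-1}2.
\]
The Sherman--Morrison formula gives (a).

After a Fourier transform in $k$, the operator $M_0$ acts at the point $w$ of the unit circle as $B+(1+w)vv^*$. For $w\ne\pm1$, we can write $(1+w)/2=i\sigma/(1+i\sigma)$ with $\sigma$ real and nonzero. Then
\[
B+(1+w)vv^*=I-(1-\delta)Q_\sigma.
\]
In the norm of Lemma~\ref{lem:similar}, this operator is normal with spectrum in $[\delta,1]\cup\{z_\sigma\}$, where
\[
z_\sigma=\frac{\lambda_\sigma+\delta}{\lambda_\sigma+1}=\delta+\frac{1-\delta}{1+1/\lambda_\sigma}.
\]
The cone $|\arg z|\le\pi-\theta/2$ is convex, is closed under inversion, and lies in the right half-plane. So $z_\sigma$ lies in this cone, $\operatorname{Re}z_\sigma\ge\delta$, and $|z_\sigma|\le1$. That is, $z_\sigma\in\cP$. Integrating the squared norms of Lemma~\ref{lem:similar} over $w$ gives an equivalent Hilbert norm in which $M_0$ is normal, with constants depending only on $\theta$. This proves (b).
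\end{proof}

Put $f=A_0^{-1}v$. By (a), the sequence $((-a)^{-k}f)_{k\in\mathbb Z}$ solves $M_0^*y=0$ entrywise.

For $\theta=2\pi$, we instead take $\cH=\C$, $f=1$, $L_\theta=1$, and
\[
(M_0x)_k=\tfrac{1+\delta}2x_k+\tfrac{1-\delta}4(x_{k-1}+x_{k+1}).
\]
This operator is self-adjoint with spectrum $[\delta,1]$. The same sequence solves $M_0^*y=0$, because $a+1/a=2(1+\delta)/(1-\delta)$.

\subsection{Proof of Theorem~\ref{thm:two}}

Let $K_\theta=\max\{2,L_\theta^2\}$ and $K\ge K_\theta$, so that $\log(K/L_\theta)\ge\frac12\log K$. Put
\[
\ell=\Bigl\lfloor\frac{\log(K/L_\theta)}{2\widehat g}\Bigr\rfloor,\qquad\xi_k=a^{-2\min\{\max\{k,0\},\ell\}},\qquad M=\operatorname{diag}(\xi)\,M_0\operatorname{diag}(\xi)^{-1}.
\]
Let $\beta_k=(-a)^{-k}f$ for $k\le0$ and $\beta_k=0$ for $k>0$. Since $a^{-2\ell}\le K/L_\theta$, the pair $(M,\beta)$ is a $K$-model on $\cP$. Both $M$ and $M^*$ advance the support of a sequence by at most one step. So every vector in the two-sided space $\cK_t$ is supported on $k\le t-1$.

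\paragraph{The residual.}
Let $y_k=(-a)^{-k}f/\xi_k$ for $k\le t$ and $y_k=0$ for $k>t$. Then $(M^*y)_k=0$ for $k\le t-1$, so $y$ is orthogonal to $M\cK_t$. As $\ip\beta y=\|\beta\|^2$, we get $\rr_t\ge\|\beta\|/\|y\|$. The ratio $\|y_k\|/\|f\|$ is at most $a^{|k|}$ for $k\le\ell$, and it equals $a^{2\ell-k}$ for $\ell<k\le t$. Summing the geometric series gives
\begin{equation}\label{eq:dual}
\rr_t\ge(2+a^{4\ell-2t})^{-1/2}.
\end{equation}
Since $2\le\eps^{-2}/2$, this exceeds $\eps$ whenever $t<2\ell+\widehat g^{-1}\log(1/(\sqrt2\eps))$. Also $\log(1/(\sqrt2\eps))\ge\frac12\log(1/\eps)$. Theorem~\ref{thm:transfer}(a) yields
\[
\R_2\ge\frac{\log(K/\eps)}{2\widehat g}-3\ge\frac15\kappa^{\pi/\theta}\log(K/\eps)-3.
\]

\paragraph{The backward error.}
If $\eps>1/2000$, Lemma~\ref{lem:jordan} suffices. If $\theta=2\pi$, then $\psi$ is a Joukowski map and the operator in Proposition~\ref{prop:shift}(b) is tridiagonal. Its two-sided space $\cK_t$ therefore lies in $\cH_{t-1}$ as well, and the argument of Section~\ref{sec:lower} gives $\B_2\gtrsim\eps^{-1/2}\log K$.

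In the remaining case, use the model above with $\kappa=1/(1000\eps)\ge2$ and $t=\ell$. Let $x\in\cK_\ell$, $h=Mx$, and $z_k=\ip{x_k}v$. Then
\begin{equation}\label{eq:xk}
x_k=A_0^{-1}h_k-\frac{\xi_k}{\xi_{k-1}}\,z_{k-1}f.
\end{equation}
Taking inner products with $v$ gives
\[
z_k=\ip{h_k}f-az_{k-1}\quad(k\le0),\qquad z_{k-1}=a\ip{h_k}f-az_k\quad(1\le k\le\ell),
\]
and $z_k=0$ for $k\ge\ell$. Each recurrence contracts by the factor $a$, so $\|z\|\le2\|f\|\|h\|/(1-a)$. Moreover, $\delta\|f\|^2\le\ip{Bf}f=a-a^2$. Substituting in \eqref{eq:xk},
\[
\|x\|\le\kappa\|h\|+a^{-2}\|f\|\|z\|\le(1+2/a)\kappa\|h\|\le13\kappa\|h\|.
\]
By \eqref{eq:dual}, $\|\beta\|\le\sqrt3\|Mx-\beta\|$, so $\|h\|\le3\|Mx-\beta\|$. Thus $\sv_\ell\ge1/(39\kappa)$, while $\|M\|\le\frac32+\frac12a^{-2}\le20$. Since $1/(780\kappa)>\eps$, Theorem~\ref{thm:transfer}(b) gives
\[
\B_2\ge\ell\ge10^{-4}\eps^{-\pi/\theta}\log K-1.
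\]
This completes the proof. \qed

\end{document}
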